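\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CG}{\mathbb{C}(\Gamma)}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\w}{\omega}
\newcommand{\res}[1]{\overline{#1}}
\newcommand{\Char}[1]{\operatorname{char}_{#1}}

\title[A direct construction of the integral on a valuation field]
{A Direct Construction of the Integral on Valuation Fields over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
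\subjclass[2020]{11S80 (primary), 11S40, 28C10 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of Morrow's theorem on invariant integration and Fourier inversion over a valuation field whose residue field is local. The integral is written down as a finite sum of Haar integrals, and it is extended to oscillating functions by averaging translates. The application to two-dimensional zeta integrals is also simplified.
\end{abstract}

\maketitle

\subsection*{Introduction}

A local field of dimension greater than one is not locally compact, so Haar's theorem does not apply to it. Fesenko \cite{F1} \cite{F2} nevertheless found an invariant measure on such a field, with values in formal power series. Morrow \cite{M1} extended the theory to split valuation fields over an arbitrary local field, and Hrushovski and Kazhdan \cite{HK} developed a model-theoretic integral in residue characteristic zero. More recently Waller \cite{Wa} and Ma and Zhu \cite{MZ} have constructed measures on other groups, using finite partition arguments in the manner of Fesenko.

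Let $F$ be a split valuation field with value group $\Gamma$ and local residue field $K$. The main result of \cite{M1} says that the Haar integral of $K$ lifts uniquely to a $\CG$-valued integral on $F$ which obeys
\[\int^F f(\al x+b)\,dx=|\al|^{-1}\int^F f(x)\,dx\]
(see also the summary in \cite[theorem 1.4]{M2}); that this integral has a unique invariant extension to functions multiplied by additive characters; and that the resulting Fourier transform satisfies an inversion formula. These assertions are propositions 1.12, 3.7, 3.11, 3.12 and lemma 4.1 of \cite{M1}, in the numbering of the 2007 arXiv text. We prove them in full as theorems \ref{thm_integral}, \ref{thm_characters} and \ref{thm_fourier}.

The proof in \cite{M1}, which is the simplest earlier one known to us, prescribes the integral on generators and then shows that every linear relation among them is respected. This is done twice, each time by induction on the length of the relation: once for lifted functions, and once for their products with characters. The proof below contains no induction and never examines a relation among generators. It rests on two ideas.

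The first is to read the integral off from the values of the function. Every translated fractional ideal contains a copy of the set $K$. We restrict the function to that copy, discard a constant, integrate, and add up the results. This is visibly linear, so we need only evaluate it on a single lifted function. The comparison of heights used for that evaluation also underlies \cite[lemma 1.2]{M1}.

The second is to define $\int^F f$ as $\int^F Df$ whenever some finite average $Df$ of translates of $f$ is already integrable. This is consistent because averages commute, and it gives existence, uniqueness and change of variables together. The device is borrowed from the summation of divergent series, where it is Dawson's telescopic extension \cite{D} \cite[section 2]{DM}. It applies here because a rapidly oscillating function is an eigenvector of a translation, a fact which Morrow uses in \cite[lemma 3.6]{M1}.

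Sections \ref{sec_integration} and \ref{sec_harmonic} contain the whole proof. They assume only basic properties of Haar measure and Fourier inversion on $K$. Sections \ref{sec_measure} and \ref{sec_mult} deduce the measure and the multiplicative integral.

Section \ref{sec_zeta} treats the principal application in \cite{M1}, the non-archimedean functional equation relating $s$ to $2-s$. There it is derived from Weil's uniqueness theorem \cite{We}, and the associated $^*$-transform is shown to be bijective by applying it four times and comparing epsilon factors. We obtain both results by observing that the transform permutes a basis up to scalars. The appendix supplies the required integral on $F\times F$. We do not revisit the archimedean $^*$-transform or the other zeta integrals computed in \cite{M1}.

\subsection*{Notation}

We mostly keep the notation of \cite{M1}. The valuation is $\nu:F^\times\to\Gamma$, its ring is $\OF$, and its maximal ideal is $\m$. The residue field $K$ is locally compact and non-discrete, and the residue map is written $\rho(x)=\res x$. We fix a homomorphism $t:\Gamma\to F^\times$ with $\nu(t(\g))=\g$, and put $\eta(\al)=\res{\al t(-\nu(\al))}$. We do not need $\Gamma$ to have a least positive element. A \emph{translated fractional ideal} of \emph{height} $\g$ is a coset of $t(\g)\OF$.

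The group algebra of $\Gamma$ has basis $(X^\g)$, and $\CG$ is its fraction field. With $|\cdot|$ the module of $K$, put $|\al|=|\eta(\al)|X^{\nu(\al)}$ for $\al\in F^\times$. If $V$ is a space of complex-valued functions, then its span among $\CG$-valued functions is $V\otimes_\C\CG$, as one sees by expanding in a $\C$-basis of $\CG$. Linear maps on $V$ are extended to this span without comment.

Fix a complete Haar measure $\mu$ on $K$, and let $\calL$ be the space of integrable functions $K\to\C$. Functions which agree almost everywhere are not identified. Recall that $K$ has infinite measure and that points have measure zero.

\section{Integration on $F$}\label{sec_integration}

We begin with the functions to be integrated.

\begin{definition}
The \emph{lift} of $g:K\to\C$ at $a\in F$, $\g\in\Gamma$ is the function $g^{a,\g}$ which is zero outside $a+t(\g)\OF$ and satisfies
\[g^{a,\g}(a+t(\g)x)=g(\res x)\qquad(x\in\OF).\]
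Let $\calL(F)$ be the $\CG$-span of all lifts of elements of $\calL$.
\end{definition}

The function $g^{a,\g}$ is constant on the cosets of $t(\g)\m$. For $\al\in F^\times$ and $b\in F$, the element $\al t(-\nu(\al))$ is a unit with residue $\eta(\al)$, and so
\begin{equation}\label{eq_lift}
g^{a,\g}(\al x+b)=h^{(a-b)/\al,\;\g-\nu(\al)}(x),\qquad\text{where }h(u)=g(\eta(\al)u).
\end{equation}
Thus $\calL(F)$ is stable under affine substitutions.

\begin{definition}
No non-zero constant lies in $\calL$, so there is a linear functional $I$ on $\calL\oplus\C$ given by
\[I(g+c)=\int_K g(u)\,du.\]
Choose a representative $\tilde u\in\OF$ of each $u\in K$. Write each translated fractional ideal as $J=a_J+t(\g_J)\OF$, and define
\[\sigma_J:K\to J,\qquad u\mapsto a_J+t(\g_J)\tilde u.\]
\end{definition}

\begin{theorem}\label{thm_integral}
There is exactly one $\CG$-linear functional $\int^F$ on $\calL(F)$ such that
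\begin{equation}\label{eq_value}
\int^F g^{a,\g}(x)\,dx=X^\g\int_K g(u)\,du\qquad(g\in\calL,\ a\in F,\ \g\in\Gamma).
\end{equation}
It is given by the following sum over all translated fractional ideals, in which only finitely many terms are non-zero:
\begin{equation}\label{eq_formula}
\int^F f(x)\,dx=\sum_J I(f\circ\sigma_J)\,X^{\g_J}.
\end{equation}
For $\al\in F^\times$ and $b\in F$ it satisfies
\begin{equation}\label{eq_affine}
\int^F f(\al x+b)\,dx=|\al|^{-1}\int^F f(x)\,dx.
\end{equation}
\end{theorem}

\begin{proof}
Let $f=g^{a,\g}$ and $J_0=a+t(\g)\OF$. The difference of any two distinct points $\sigma_J(u)$ has valuation exactly $\g_J$. Therefore:
\begin{itemize}
\item[-] if $\g_J>\g$, then $f\circ\sigma_J$ is constant;
\item[-] if $\g_J\le\g$ and $J\ne J_0$, then at most one of the points lies in $J_0$, so $f\circ\sigma_J$ is zero except at one point at most;
\item[-] if $J=J_0$, then $f\circ\sigma_J$ is the translate $u\mapsto g(u+\res{(a_J-a)t(-\g)})$ of $g$.
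\end{itemize}
The value of $I$ is $0$ in the first two cases and $\int_K g$ in the third. Hence (\ref{eq_formula}) defines a linear functional on $\calL(F)$ which satisfies (\ref{eq_value}). It is unique because the lifts span. Finally, (\ref{eq_affine}) follows from (\ref{eq_lift}) and (\ref{eq_value}), since $\int_K h=|\eta(\al)|^{-1}\int_K g$.
\end{proof}

By uniqueness, the sum does not depend on the choice of the $a_J$ and $\tilde u$. Also, $g^{a,\g}(x)=g^{0,0}(t(-\g)(x-a))$, so the integral is equally characterised by (\ref{eq_affine}) together with the case $a=0$, $\g=0$ of (\ref{eq_value}). This is the form of the theorem stated in \cite{M2}.

\section{Measure theory}\label{sec_measure}

Call a set \emph{distinguished} if it equals $a+t(\g)\rho^{-1}(S)$ for some $S\subseteq K$ of finite measure. Let $R$ be the closure of the family of such sets under finite unions and differences.

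\begin{corollary}
The formula $\mu^F(U)=\int^F\Char{U}(x)\,dx$ defines a finitely additive, translation-invariant measure on $R$, and $\mu^F(a+t(\g)\rho^{-1}(S))=\mu(S)X^\g$.
\end{corollary}

\begin{proof}
We need only show that $\Char{U}\in\calL(F)$. If two distinguished sets meet, then either their values of $\g$ differ and one contains the other, or they can be written with the same $a$ and $\g$. So any intersection of two of them is distinguished, and the additive group generated by their characteristic functions is closed under products. This group lies in $\calL(F)$. Together with $\Char{U}$ and $\Char{V}$ it contains $\Char{U\setminus V}=\Char{U}-\Char{U}\Char{V}$ and $\Char{U\cup V}=\Char{U\setminus V}+\Char{V}$.
\end{proof}

\section{Harmonic analysis on $F$}\label{sec_harmonic}

We first enlarge the domain of the integral, without reference to characters.

\begin{definition}
Put $T_yf(x)=f(x+y)$. An \emph{average} is a finite sum $D=\sum_ic_iT_{y_i}$ with $c_i\in\C$ and $\sum_ic_i=1$. Let $\calT$ be the set of functions $f:F\to\CG$ such that $Df\in\calL(F)$ for some average $D$.
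\end{definition}

Averages commute, a product of averages is an average, and a translation-invariant functional takes the same value on $Df$ as on $f$.

\begin{lemma}\label{lem_average}
The set $\calT$ is a $\CG$-space stable under affine substitutions. The rule $\int^Ff=\int^FDf$ extends the integral to a linear functional on $\calT$ which satisfies (\ref{eq_affine}). On any translation-stable space between $\calL(F)$ and $\calT$, this is the only translation-invariant linear extension.
\end{lemma}

\begin{proof}
If $Df$ and $Ef$ both lie in $\calL(F)$, then
\[\int^FDf=\int^FEDf=\int^FDEf=\int^FEf,\]
so the rule is unambiguous. If $D$ serves for one function and $E$ for another, then $DE$ serves for both, which gives linearity. The average $\sum_ic_iT_{y_i/\al}$ takes $x\mapsto f(\al x+b)$ to $x\mapsto(Df)(\al x+b)$, which gives stability and (\ref{eq_affine}). Any invariant extension $\Lambda$ has $\Lambda(f)=\Lambda(Df)=\int^FDf$.
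\end{proof}

\begin{definition}
A homomorphism $\psi:F\to S^1$ is a \emph{good character} if it is trivial, or if there are $\delta\in\Gamma$ and a non-trivial continuous character $\res\psi$ of $K$ such that
\[\psi(t(\delta)x)=\res\psi(\res x)\qquad(x\in\OF).\]
We call $\delta$ the \emph{depth} of $\psi$; the conductor in the sense of \cite{M1} is $\delta+1$. Put $\psi_b(x)=\psi(bx)$, and let $\calL(F,\psi)$ be the $\CG$-span of the functions $g^{a,\g}\psi_b$ with $g\in\calL$, $a,b\in F$, $\g\in\Gamma$.
\end{definition}

If $\psi$ has depth $\delta$ and $b\ne0$, then $\psi_b$ is good of depth $\delta-\nu(b)$, with induced character $u\mapsto\res\psi(\eta(b)u)$.

\begin{theorem}\label{thm_characters}
For any good character $\psi$, the integral extends in exactly one way to a translation-invariant $\CG$-linear functional on $\calL(F,\psi)$. The same is true of the sum of these spaces over all good $\psi$. The extension satisfies (\ref{eq_affine}), and $\int^Fg^{a,\g}\psi=0$ whenever $g\in\calL$ and $\psi$ has depth greater than $\g$.
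\end{theorem}

\begin{proof}
These spaces are stable under affine substitutions, by (\ref{eq_lift}) and the identity $\psi(\al x+b)=\psi(b)\psi_\al(x)$. By the lemma it remains to show that $f=g^{a,\g}\psi$ lies in $\calT$ for every good $\psi$, of depth $\delta$ say.

If $\delta\le\g$, then $f$ is the lift at $a,\g$ of the integrable function $u\mapsto\psi(a)\,g(u)\,\res\psi(\res{t(\g-\delta)}\,u)$.

If $\delta>\g$, choose $y\in t(\delta)\OF\subseteq t(\g)\m$ with $\psi(y)\ne1$. Then $T_yf=\psi(y)f$, so $f$ is annihilated by the average
\[D=\frac{T_y-\psi(y)T_0}{1-\psi(y)}.\]
Hence $f\in\calT$, and its integral is zero.
\end{proof}

\subsection{The Fourier transform}

Fix a non-trivial good character $\psi$ of depth $\delta$; the normalisation in \cite{M1} is $\delta=0$. For $f\in\calL(F,\psi)$ and $g\in\calL$, put
\[\hat f(y)=\int^Ff(x)\psi(xy)\,dx,\qquad\hat g(v)=\int_Kg(u)\res\psi(uv)\,du.\]
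The second transform preserves the Schwartz--Bruhat space $\calS(K)$, on which $\hat{\hat g}(u)=\lambda g(-u)$ for a constant $\lambda>0$. Let $\calS(F,\psi)$ be the $\CG$-span of the $g^{a,\g}\psi_b$ with $g\in\calS(K)$.

\begin{theorem}\label{thm_fourier}
If $f=g^{a,\g}\psi_b$ with $g\in\calL$, then
\[\hat f=\psi(ab)\,X^\g\,\hat g^{-b,\,\delta-\g}\,\psi_a.\]
The transform preserves $\calS(F,\psi)$, and on that space $\hat{\hat f}(x)=\lambda X^\delta f(-x)$.
\end{theorem}

\begin{proof}
If $y=t(\delta)z$ with $z\in\OF$, then $g^{0,0}\psi_y$ is the lift at $0,0$ of $u\mapsto g(u)\res\psi(u\res z)$, and its integral is $\hat g(\res z)$. For any other $y$ the character $\psi_y$ has positive depth, and the integral is zero. So the transform of $g^{0,0}$ is $\hat g^{0,\delta}$. Substituting $a+t(\g)x$ for $x$ now gives
\[\hat f(y)=X^\g\,\psi(a(b+y))\,\hat g^{0,\delta}(t(\g)(b+y)),\]
which is the stated formula. For $g\in\calS(K)$ we may apply it twice, obtaining $\hat{\hat f}=X^\delta(\hat{\hat g})^{-a,\g}\psi_{-b}$. The value of this at $x$ is $\lambda X^\delta f(-x)$.
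\end{proof}

This completes the proof of the main result.

\section{Integration on $F^\times$}\label{sec_mult}

Suppose that $\Gamma\ne0$. Each $f\in\calL(F,\psi)$ is periodic under $t(\g)\m\ne0$ for large $\g$, and so is determined by its restriction to $F^\times$. When $\phi(x)|x|^{-1}$ is the restriction of such an $f$, we may therefore define $\int^{F^\times}\phi(x)\,d^\times x=\int^Ff(x)\,dx$.

\begin{corollary}
This integral and its domain are invariant under multiplicative translation.
\end{corollary}

\begin{proof}
The function $\phi(\al x)|x|^{-1}$ is the restriction of $|\al|f(\al x)$. Apply (\ref{eq_affine}).
\end{proof}

\section{Local functional equations}\label{sec_zeta}

Now let $K$ be non-archimedean, with valuation $w$, prime $\pi$ and residue field of order $q$. Fourier transforms on $K$ are taken with respect to a character $\psi_K$ which is trivial on $\pi^d\OK$ but not on $\pi^{d-1}\OK$. For $g\in\calS(K)$, a quasi-character $\w$ of $K^\times$, and $s$ of large real part, put
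\[Z(g,\w,s)=L(\w,s)^{-1}\int_{K^\times}g(u)\w(u)|u|^{s-1}\,du.\]
Here $L(\w,s)$ is $(1-\w(\pi)q^{-s})^{-1}$ for unramified $\w$, and is $1$ otherwise. The following transform is taken from \cite[section 6]{M1}, which follows \cite{We} and \cite{F1}.

\begin{definition}
For $n\in\mathbb Z$ and $u\in\OK^\times$, put
\[\nabla(\pi^nu)=\pi^{2n}u,\qquad Wg(\pi^nu)=g(\pi^{\lfloor n/2\rfloor}u),\]
with $\nabla(0)=0$ and $Wg(0)=g(0)$. The \emph{$^*$-transform} of $g$ is $g^*=\widehat{Wg}\circ\nabla$.
\end{definition}

\begin{proposition}\label{prop_star}
The $^*$-transform is an automorphism of $\calS(K)$. For each $\w$, the function $Z(g,\w,s)$ is a Laurent polynomial in $q^{-s}$, equal to $1$ for a suitable $g$, and
\[Z(g^*,\w^{-1},2-s)=\varepsilon_*(\w,s)Z(g,\w,s),\]
where $\varepsilon_*(\w,s)=Aq^{ks}$ for some $A\in\C^\times$ and $k\in\mathbb Z$ independent of $g$.
\end{proposition}

\begin{proof}
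After shifting $s$, we need only consider characters with $\w(\pi)=1$. For these, and $n\in\mathbb Z$, set
\[e_{1,n}=\Char{\pi^n\OK},\qquad e_{\w,n}=\w^{-1}\Char{\pi^n\OK^\times}\quad(\w\ne1).\]
These functions span $\calS(K)$: expand $g-g(0)e_{1,0}$ in characters on each of the finitely many sets $\pi^n\OK^\times$ which meet its support, and use $\Char{\pi^n\OK^\times}=e_{1,n}-e_{1,n+1}$. Orthogonality of characters gives
\begin{equation}\label{eq_Z}
Z(e_{\w,n},\w,s)=\mu(\OK^\times)q^{-ns},\qquad Z(e_{\w',n},\w,s)=0\quad(\w'\ne\w).
\end{equation}
So they form a basis, and the first two claims about $Z$ follow.

Let $r$ be the conductor of $\w$, with $r=0$ for $\w=1$. We use the classical Gauss sum formula (compare \cite[section 2.5]{T})
\begin{equation}\label{eq_gauss}
\hat e_{\w,n}=c_\w q^{-n}e_{\w^{-1},\,d-r-n},\qquad c_\w\ne0.
\end{equation}
To check it, scale to $n=0$; the case $\w=1$ is clear. Otherwise $\hat e_{\w,0}(v)=\int_{\OK^\times}\w(u)^{-1}\psi_K(uv)\,du$. This vanishes for $w(v)<d-r$, since $e_{\w,0}$ is periodic under $\pi^r\OK$. It vanishes for $w(v)>d-r$, since $\psi_K(uv)$ is then unchanged on multiplying $u$ by a unit in $1+\pi^{r-1}\OK$, and $\w$ is non-trivial on such units. On the remaining set $\pi^{d-r}\OK^\times$ a substitution shows it to be a multiple of $\w$, which is non-zero by Fourier inversion.

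Directly from the definitions, $We_{1,n}=e_{1,2n}$ and $e_{1,j}\circ\nabla=e_{1,\lceil j/2\rceil}$. For $\w\ne1$ we have $We_{\w,n}=e_{\w,2n}+e_{\w,2n+1}$, while $e_{\w,j}\circ\nabla$ is $e_{\w,j/2}$ for even $j$ and zero for odd $j$. Combining these with (\ref{eq_gauss}) gives
\[e_{\w,n}^*=C_\w\,q^{-2n}e_{\w^{-1},\,k-n}.\]
Here $k=\lceil d/2\rceil$ and $C_\w=c_\w$ if $\w=1$. Otherwise $k=\lfloor(d-r)/2\rfloor$, and $C_\w$ is $c_\w$ or $c_\w/q$ according as $d-r$ is even or odd. Thus $^*$ permutes the basis up to non-zero scalars, and is an automorphism. By (\ref{eq_Z}) the functional equation holds on every basis vector, with $\varepsilon_*(\w,s)=C_\w q^{k(s-2)}$.
\end{proof}

\subsection{Two-dimensional zeta integrals}

Let $F$ be a two-dimensional local field with residue field $K$. Fesenko's zeta integral is an integral over $T=\OF^\times\times\OF^\times$, attached to a quasi-character of the topological $K_2$-group of $F$. The case treated in \cite[proposition 7.3]{M1} is that in which the pull-back of the quasi-character to $T$ is $\chi(x,y)=\w_1(\res x)\w_2(\res y)$, for quasi-characters $\w_i$ of $K^\times$, and the test function is lifted from $f\in\calS(K\times K)$. In terms of the integral constructed in the appendix, the definition then reads
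\[\zeta(f,\chi,s)=\int^{F\times F}f(\res x,\res y)\,\chi(x,y)\,|\res x\,\res y|^{s-1}\,dx\,dy,\]
the integrand being taken as zero outside $T$. Extend the $^*$-transform to $\calS(K\times K)=\calS(K)\otimes\calS(K)$ factor by factor.

\begin{corollary}
The integral $\zeta(f,\chi,s)$ exists for $s$ of large real part. Its quotient by $L(\w_1,s)L(\w_2,s)$ continues to an entire function $Z(f,\chi,s)$, which is $1$ for a suitable $f$, and
\[Z(f^*,\chi^{-1},2-s)=\varepsilon_*(\w_1,s)\,\varepsilon_*(\w_2,s)\,Z(f,\chi,s).\]
\end{corollary}

\begin{proof}
By linearity take $f=g_1\otimes g_2$. For $s$ of large real part the integrand is the lift of an integrable function on $K\times K$, so proposition \ref{prop_product} gives $Z(f,\chi,s)=Z(g_1,\w_1,s)Z(g_2,\w_2,s)$. Apply proposition \ref{prop_star} to each factor.
\end{proof}

\appendix
\section{Integration on $F\times F$}

The following is stated without proof in \cite[appendix C]{M1}; related results are proved in \cite{M2}. The lift of $g:K\times K\to\C$ at $(a,a'),(\g,\g')$ takes the value $g(\res x,\res y)$ at $(a+t(\g)x,\,a'+t(\g')y)$ for $x,y\in\OF$, and is zero elsewhere.

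\begin{proposition}\label{prop_product}
On the $\CG$-span of the lifts of integrable functions there is a unique linear functional $\int^{F\times F}$ which sends the above lift to $X^{\g+\g'}\iint g(u,v)\,du\,dv$. It is translation invariant.
\end{proposition}

\begin{proof}
It suffices to work with the complex span. Extend $I$ in any way to a linear functional on all functions $K\to\C$, and use a subscript to show the variable on which it acts. Put
\[\int^{F\times F}f=\sum_{J,J'}I_uI_v\,f(\sigma_J(u),\sigma_{J'}(v))\,X^{\g_J+\g_{J'}}.\]
Let $f$ be the above lift, and apply the three cases in the proof of theorem \ref{thm_integral} to each variable. Unless $J=a+t(\g)\OF$ and $J'=a'+t(\g')\OF$, the function $f(\sigma_J(u),\sigma_{J'}(v))$ is either independent of one variable or zero for all but one value of that variable, and the term vanishes. In the remaining term the function is a translate of $g$, on which $I_uI_v$ gives $\iint g$ by Fubini's theorem. Uniqueness and invariance hold because the lifts span, and translation changes only $(a,a')$.
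\end{proof}

\end{document}
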